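# A short proof of the decomposition of SLE along its curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan proved that, for $0<\kappa<8$, chordal SLE$_\kappa$ with a point sampled from its natural length is the same as two-sided radial SLE$_\kappa$ through a point sampled from the Green's function. We give a short proof from textbook stochastic calculus and the existence of the SLE curve. One application of Hölder's inequality shows that the mixture of two-sided radial laws is absolutely continuous with respect to chordal SLE. The natural parametrization then appears as the density, so its existence is proved rather than assumed. The same argument gives Zhan's decomposition in capacity time.

## 1. Introduction

### Notation

Let $\Omega$ be the space of continuous functions $W:[0,\infty)\to\mathbb R$ with $W_0=0$, and let $\mathcal F_t=\sigma(W_s:s\le t)$. Let $\mathbb P$ be the law of $\sqrt\kappa B$, where $B$ is a standard Brownian motion. "Adapted" means adapted up to $\mathbb P$-null sets. We write $A$ for area, and $U\Subset\mathbb H$ if $U$ is a Borel set with compact closure in the upper half-plane $\mathbb H$.

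For $z\in\mathbb H$, the Loewner equation $\partial_tg_t(z)=2/(g_t(z)-W_t)$, $g_0(z)=z$, has a solution up to a maximal time $T_z$. For $t<T_z$ put
$$Z_t=Z_t(z)=g_t(z)-W_t,\qquad Y_t=\operatorname{Im}Z_t,\qquad \theta_t=\arg Z_t .$$
The map $z\mapsto Z_t(z)$ is conformal from $H_t=\{z:T_z>t\}$ onto $\mathbb H$. The function $Y_t$ decreases, and it tends to $0$ as $t\uparrow T_z$ if $T_z<\infty$.

Under $\mathbb P$, almost surely $W$ *generates a curve*: $\gamma(t)=\lim_{y\downarrow0}g_t^{-1}(W_t+iy)$ exists and is continuous, and $H_t$ is the unbounded component of $\mathbb H\setminus\gamma[0,t]$. This is proved in [RS], and in [LSW] for $\kappa=8$.

Fix $\rho\le\kappa/2-4$. Let $\mathbb P_z$ be the law on $\Omega$ of the solution of
$$dW_t=\sqrt\kappa\,dB_t-\rho\,\mathbf 1_{t<T_z}\operatorname{Re}(1/Z_t)\,dt. \tag{1}$$
Lemma 2 shows that this is well defined and that $T_z<\infty$. By the strong Markov property of $B$, it describes SLE$_\kappa(\rho)$ with force point $z$, continued after $T_z$ by ordinary SLE$_\kappa$. For a normalizing constant $c>0$, define
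$$G(z)=c\,|z|^{\rho/\kappa}(\operatorname{Im}z)^{\rho^2/(8\kappa)},\qquad
M_t(z)=\mathbf 1_{t<T_z}\,|g_t'(z)|^{\rho(\rho+8-2\kappa)/(8\kappa)}\,G(Z_t),$$
and put $\Psi_t(U)=\int_UM_t\,dA$.

### The theorem

Let $0<\kappa<8$, $d=1+\kappa/8$ and $\rho=\kappa-8$. Then $G$ is the SLE Green's function and $\mathbb P_z$ is two-sided radial SLE$_\kappa$ through $z$.

For $U\Subset\mathbb H$, the *natural parametrization in $U$* is the continuous increasing adapted process $\Theta(U)$, started from $0$, for which $\Psi(U)+\Theta(U)$ is a martingale [LS]. There is at most one such process, since a continuous martingale of finite variation is constant. For general $U\subset\overline{\mathbb H}$, the measure $d\Theta(U)$ is defined as the increasing limit of $d\Theta(U\cap K_n)$ along a compact exhaustion $(K_n)$ of $\mathbb H$.

**Theorem 1.** *Let $0<\kappa<8$ and $\rho=\kappa-8$. There is a measure $\nu$ on $(0,\infty)$, depending measurably on $W$, such that for every measurable $F\ge0$,*
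$$\int_{\mathbb H}G(z)\,\mathbb E_z\big[F(W,T_z,z)\big]\,dA(z)=\mathbb E\int F(W,t,\gamma(t))\,\nu(dt). \tag{2}$$
*For every Borel set $U\subset\overline{\mathbb H}$, the natural parametrization in $U$ exists and equals*
$$\Theta_t(U)=\nu\{s\le t:\gamma(s)\in U\}. \tag{3}$$

The choices $F=f(W,t)\mathbf 1_U(z)$ and $F=f(\gamma,z)\mathbf 1_U(z)$ give the two identities of Zhan's main theorem [Z1, Theorem 4.1]. The second reads
$$\mathbf 1_U(z)\,G(z)\,dA(z)\;\mathbb P_z(d\gamma)=\mathbb P(d\gamma)\,\mathcal M_U(\gamma,dz),\qquad \mathcal M_U:=\gamma_*\big(d\Theta(U)\big).$$
Sets of zero area contribute to neither side, so $U$ may also be Lebesgue measurable. The version in a domain $\phi(\mathbb H)$, with $\phi$ conformal, follows by putting the factor $|\phi'(z)|^d$ into $F$.

Lawler and Rezaei [LR2] proved that, for the right constant $c$, almost surely
$$\Theta_t(\overline{\mathbb H})=\lim_{r\downarrow0}r^{d-2}A\{z:\operatorname{dist}(z,\gamma[0,t])\le r\}\quad\text{for all }t,$$
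and that $\gamma_*(d\Theta(\overline{\mathbb H}))$ is the $d$-dimensional Minkowski content measure of $\gamma$. As in [Z1], we quote this only in order to call $\mathcal M_U$ the Minkowski content measure of $\gamma\cap U$. It plays no part in the proof of Theorem 1.

### Previous work

Field [F] proved the length-biasing identity for $\kappa\le4$ in bounded analytic domains, using reversibility and escape estimates.

The only proof I know for all $\kappa<8$ is Zhan's [Z1]. It develops a calculus for killing and continuing processes with random lifetime, and it imports two deep theorems.

- The first is the Doob–Meyer decomposition of $\Psi(U)$. Lawler and Sheffield [LS] proved it for $\kappa<5.02\ldots$, and Lawler and Zhou [LZ] for all $\kappa<8$, using the two-point estimates of [B, LW]. A second proof [LR1] also rests on a two-point estimate.
- The second is the continuity of SLE$_\kappa(\rho)$ at its force point, from imaginary geometry [MS].

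A recent preprint [O] obtains sharp tail bounds for integrals of stopped versions of $M_t(z)$, and [Z2] transfers them to natural length. Those bounds go well beyond the second moments needed here. I know [O] only through later accounts such as [Z2], and have not compared methods.

### What is new

The theorem is known, and the contribution is the proof. Zhan starts from $\Theta$ and deduces absolute continuity. We prove absolute continuity first, directly, and read off the rest.

| Ingredient of [Z1] | Replaced by |
|---|---|
| The Lawler–Zhou theorem, with its two-point estimates and Doob–Meyer decomposition | Hölder's inequality and a one-point supermartingale (Lemma 3) |
| Endpoint continuity from [MS] | A consequence of absolute continuity, for almost every $z$, which is all the theorem involves (Step 3) |
| The random-lifetime calculus of its Section 2 | Girsanov's theorem with bounded drift, and independent increments (Steps 1 and 2) |
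| The coupling estimates of its appendix | A Lyapunov function (Lemma 2) |

Three ideas are borrowed. The local martingales $M_t(z)$ are standard [SW]. Stopping each $M(z)$ at its own time before integrating in $z$ appears in [LZ]. Defining a random measure as the density of a mixture of shifted Gaussian laws is the viewpoint of Shamov [Sh] on Gaussian multiplicative chaos.

## 2. Two applications of Itô's formula

Suppose that $dW=\sqrt\kappa\,dB-r\operatorname{Re}(1/Z)\,dt$ before time $T=T_z$. Thus $r=0$ under $\mathbb P$ and $r=\rho$ under $\mathbb P_z$. Since $dZ=2Z^{-1}dt-dW$, this is an equation for $Z$ with additive noise, whose drift is bounded and Lipschitz on each half-plane $\{Y\ge1/n\}$. It therefore has a pathwise unique solution on $[0,T)$, jointly measurable in $(z,B)$.

Write
$$du=|Z|^{-2}dt,\qquad dN=-\sqrt\kappa\operatorname{Re}(1/Z)\,dB,\qquad\text{so that}\qquad d\langle N\rangle=\kappa\cos^2\theta\,du .$$
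The Loewner equation and Itô's formula give
$$\begin{gathered}
d\log Y=-2\,du,\qquad d\log|g'|=-2\cos2\theta\,du,\\
d\log|Z|=\big[(2+r-\tfrac\kappa2)\cos^2\theta+(\tfrac\kappa2-2)\sin^2\theta\big]du+dN .
\end{gathered}\tag{4}$$
Hence, for real $p$ and $q$,
$$\frac{d(|Z|^pY^q)}{|Z|^pY^q}=\Big[p\big(2+r+\tfrac\kappa2(p-1)\big)\cos^2\theta+p\big(\tfrac\kappa2-2\big)\sin^2\theta-2q\Big]du+p\,dN. \tag{5}$$
In particular, under $\mathbb P$ the drift terms of $M$ cancel:
$$dM_t(z)=-\tfrac\rho\kappa\,M_t(z)\operatorname{Re}(1/Z_t)\,dW_t,\qquad t<T_z. \tag{6}$$

We will use one consequence of the Dambis–Dubins–Schwarz theorem [RY, Chapter V]. Almost surely on the event that a continuous local martingale on $[0,T)$ is bounded below, it converges and has finite quadratic variation.

**Lemma 2.** *Let $\kappa>0$ and $r=\rho\le\kappa/2-4$. Almost surely $T<\infty$, $\int_0^T|Z_t|^{-1}dt<\infty$, and $\operatorname{dist}(z,\partial H_t)\to0$ as $t\uparrow T$.*

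*Proof.* Let $p=\min(1,2/\kappa)$ and $V=|Z|^p+\frac\kappa4Y^p$. By (5), the drift of $V$ is
$$p|Z|^p\Big[\big(2+\rho+\tfrac\kappa2(p-1)\big)\cos^2\theta+\big(\tfrac\kappa2-2\big)\sin^2\theta-\tfrac\kappa2\sin^p\theta\Big]du\le-p|Z|^{p-2}dt .$$
Here we used that the coefficient of $\cos^2\theta$ is at most $-1$ and that $\sin^p\theta\ge\sin^2\theta$. So the positive process $V_t+p\int_0^t|Z_s|^{p-2}ds$ lies below a continuous local martingale, and is therefore almost surely bounded. Thus $\sup_t|Z_t|<\infty$ and $\int_0^T|Z_t|^{p-2}dt<\infty$. Since $p-2\le-1$, the first two claims follow.

Next, (4) and $4+\rho-\kappa/2\le0$ give
$$0\le\log\frac{|Z_t|}{Y_t}\le\log\frac{|Z_0|}{Y_0}+\frac\kappa2\int_0^t\sin^2\theta\,du+N_t .$$
On the event that $\int_0^T\sin^2\theta\,du<\infty$, the process $N$ is bounded below, so $\int_0^T\cos^2\theta\,du<\infty$ as well. Then $\log Y$ is bounded, which contradicts $T<\infty$. So this event is null.

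By (4), $d\log(Y/|g'|)=-4\sin^2\theta\,du$, and hence $Y_t/|g_t'(z)|\to0$. Finally, $\operatorname{dist}(z,\partial H_t)\le2Y_t/|g_t'(z)|$ by the Schwarz lemma. ∎

In particular, the drift in (1) is integrable, so (1) defines an element of $\Omega$.

The next lemma is the key estimate. By (6), the martingale part of $\Psi(U)$ is controlled by
$$h_t(U)=\int_{U\cap H_t}\frac{M_t(z)}{|Z_t(z)|}\,dA(z).$$

**Lemma 3.** *Let $0<\kappa<8$ and $\rho=\kappa-8$. For each compact $K\subset\mathbb H$ there is $C<\infty$ such that, for all Borel $U\subset K$,*
$$\mathbb E\int_0^\infty h_t(U)^2\,dt\le C\,A(U)^d .$$

*Proof.* We may take $c=1$. Put $\alpha=2-d\in(0,1)$ and $b=8\alpha^2/\kappa$. Then $b=8/\kappa-1-\alpha$, and on $H_t$,
$$M_t=\big(|g_t'|/|Z_t|\big)^\alpha\sin^b\theta_t .$$
Let $L_t=Y_t^{-\alpha^3}\sin^b\theta_t$. Since $\sin^b\theta\le\sin^{b/2}\theta$,
$$\frac{M_t}{|Z_t|}\le\bigg(\frac{|g_t'|^2\,Y_t^{\alpha^2}}{|Z_t|^2}\bigg)^{\alpha/2}\bigg(\frac{L_t}{|Z_t|^2}\bigg)^{1/2}.$$
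Hölder's inequality with exponents $2/\alpha$, $2$ and $2/(1-\alpha)$ gives
$$h_t(U)^2\le A(U)^{1-\alpha}\bigg(\int_{U\cap H_t}\frac{|g_t'|^2\,Y_t^{\alpha^2}}{|Z_t|^2}\,dA\bigg)^{\alpha}\int_{U\cap H_t}\frac{L_t}{|Z_t|^2}\,dA. \tag{7}$$

The first integral has a deterministic bound. Let $R=\max_K\operatorname{Im}z$, so that $Y_t\le R$. The substitution $x+iy=Z_t(z)$ has Jacobian $|g_t'|^2$, so the integral is at most
$$\int_0^R\!\!\int_{\mathbb R}\frac{y^{\alpha^2}}{x^2+y^2}\,dx\,dy=\frac{\pi R^{\alpha^2}}{\alpha^2}.$$

For the second integral, apply (5) with $r=0$, $p=-b$ and $q=b-\alpha^3$. The drift of $L$ is
$$L\big[2\alpha^3-4\alpha^2(\alpha\cos^2\theta+\sin^2\theta)\big]du\le-2\alpha^3L\,du .$$
Since $L\ge0$, localization gives
$$\mathbb E\int_0^{T_z}\frac{L_t}{|Z_t|^2}\,dt\le\frac{L_0}{2\alpha^3},$$
and $L_0$ is bounded for $z\in K$. Integrating (7) in $t$ and taking expectations yields the bound $CA(U)^{2-\alpha}=CA(U)^d$. ∎

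## 3. Proof of the theorem

We state the main argument for general $\rho$, so that it also covers Section 4.

**Proposition 4.** *Let $\kappa>0$ and $\rho\le\kappa/2-4$. Suppose that for all $t<\infty$ and $U\Subset\mathbb H$,*
$$I_t(U):=\Big(\int_UG\,dA\Big)^2+\frac{\rho^2}\kappa\,\mathbb E\int_0^th_s(U)^2\,ds<\infty .$$
*Then (2) holds for some random measure $\nu$. For $U\Subset\mathbb H$, the process $\Theta(U)$ defined by (3) is adapted, and*
$$\mathbb E\big[\Theta_t(U)^2\big]\le I_t(U),\qquad \mathbb E\big[\Theta_\infty(U)\mid\mathcal F_t\big]=\Theta_t(U)+\Psi_t(U). \tag{8}$$

*Proof.* Fix $U\Subset\mathbb H$ and $t<\infty$, and let $Q_U=\int_UG(z)\,\mathbb P_z\,dA(z)$.

**Step 1: $Q_U\ll\mathbb P$ on $\mathcal F_t$.** Let $\tau_n=\tau_n(z)=\inf\{s:Y_s\le1/n\}$. Let $\mathbb P_z^n$ be the law of the solution of (1) with the drift switched off at $\tau_n$. When driven by the same $B$, this solution agrees with that of (1) up to $\tau_n$. By Lemma 2, it converges to that solution uniformly as $n\to\infty$. Hence $\mathbb P^n_z\to\mathbb P_z$ weakly.

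Before $\tau_n$ we have $|1/Z|\le n$. By (6), $M_{s\wedge\tau_n}(z)/G(z)$ is therefore a square-integrable exponential martingale, and Girsanov's theorem gives
$$G(z)\,\mathbb P_z^n=M_{t\wedge\tau_n}(z)\,\mathbb P\quad\text{on }\mathcal F_t. \tag{9}$$
By the Itô isometry,
$$\mathbb E\big[M_{t\wedge\tau_n(z)}(z)\,M_{t\wedge\tau_n(w)}(w)\big]\le G(z)G(w)+\frac{\rho^2}\kappa\,\mathbb E\int_0^{t\wedge T_z\wedge T_w}\frac{M_s(z)M_s(w)}{|Z_s(z)||Z_s(w)|}\,ds .$$
Integrating over $z,w\in U$ shows that $D_n=\int_UM_{t\wedge\tau_n(z)}(z)\,dA(z)$ satisfies $\mathbb E[D_n^2]\le I_t(U)$.

Let $D$ be a subsequential weak limit of $(D_n)$ in $L^2(\mathcal F_t,\mathbb P)$. For every bounded continuous function $f$ of $W|_{[0,t]}$, (9) and dominated convergence give
$$\mathbb E[fD]=\lim_n\int_UG(z)\,\mathbb E^n_z[f]\,dA(z)=\int f\,dQ_U .$$
So $Q_U=D\,\mathbb P$ on $\mathcal F_t$, and $\mathbb E[D^2]\le I_t(U)$.

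**Step 2: $Q_U\ll\mathbb P$ on all of $\Omega$.** Define
$$Q_U^t(\Lambda)=\int_UG(z)\,\mathbb P_z\big(\Lambda\cap\{T_z\le t\}\big)\,dA(z).$$
Since $Q_U^t\le Q_U$, its restriction to $\mathcal F_t$ has an $\mathcal F_t$-measurable density $\Delta_t(U)\le D$.

The drift in (1) vanishes after $T_z$. So under $Q_U^t$, the increments of $W$ after time $t$ have law $\mathbb P$ and are independent of $\mathcal F_t$. The same is true under $\Delta_t(U)\,\mathbb P$. Hence
$$Q_U^t=\Delta_t(U)\,\mathbb P\quad\text{on all of }\Omega. \tag{10}$$
Since $T_z<\infty$ under $\mathbb P_z$, we have $Q^t_U\uparrow Q_U$ as $t\to\infty$. Thus $Q_U\ll\mathbb P$.

**Step 3: the curve is at $z$ at time $T_z$.** By Step 2, for almost every $z\in\mathbb H$, the function $W$ generates a curve $\mathbb P_z$-almost surely. We have $\partial H_s\subset\mathbb R\cup\gamma[0,s]$, so Lemma 2 places $z$ in the compact set $\gamma[0,T_z]$. For $s<T_z$ we have $z\in H_s$, so $z\ne\gamma(s)$. Therefore $\gamma(T_z)=z$.

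**Step 4: disintegration.** The law of $(W,T_z)$ under $\mathbf 1_U(z)G(z)\,dA(z)\,\mathbb P_z(dW)$ is a finite measure with first marginal $Q_U\ll\mathbb P$. It can therefore be written as $\mathbb P(dW)\,\nu_U(W,dt)$. Let $\nu$ be the sum of the kernels $\nu_U$ over a countable partition of $\mathbb H$ into sets $U\Subset\mathbb H$. Since $z=\gamma(T_z)$ by Step 3, this $\nu$ satisfies (2).

By (2) and (3), $Q_U^t=\Theta_t(U)\,\mathbb P$ for every $U\Subset\mathbb H$. Comparing with (10) gives $\Theta_t(U)=\Delta_t(U)$ almost surely. This proves adaptedness and the first part of (8).

Finally, let $\Lambda\in\mathcal F_t$. The measures $\mathbb P^n_z$ and $\mathbb P_z$ give the same mass to $\Lambda\cap\{\tau_n>t\}$. Applying (9) to this event and letting $n\to\infty$ gives
$$G(z)\,\mathbb P_z\big(\Lambda\cap\{T_z>t\}\big)=\mathbb E\big[M_t(z);\Lambda\big]. \tag{11}$$
Integrate over $z\in U$. By (2), the result is $\mathbb E[\Theta_\infty(U)-\Theta_t(U);\Lambda]=\mathbb E[\Psi_t(U);\Lambda]$, which is the second part of (8). ∎

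**Proof of Theorem 1.** By Lemma 3, $I_t(U)\le C_KA(U)^d$ for all Borel subsets $U$ of a compact set $K\subset\mathbb H$. So Proposition 4 applies. It gives (2), and it shows that $\Psi(U)+\Theta(U)$ is a martingale for $U\Subset\mathbb H$.

To see that $\Theta(U)$ is continuous, split $U$ into Borel sets $U_1,\dots,U_m$ of equal area. By (3), a jump of $\Theta(U)$ at time $s$ is also a jump, of the same size, of the process $\Theta(U_j)$ for which $\gamma(s)\in U_j$. So the largest jump $J$ in $[0,t]$ satisfies
$$\mathbb E[J^2]\le\sum_{j=1}^m\mathbb E\big[\Theta_t(U_j)^2\big]\le C\,m^{1-d}.$$
Since $d>1$, letting $m\to\infty$ gives $J=0$. Thus (3) is the natural parametrization when $U\Subset\mathbb H$.

By (2), almost surely $\nu\{s:\gamma(s)\in\mathbb R\}=0$. The case of general $U\subset\overline{\mathbb H}$ now follows by monotone convergence. ∎

## 4. The decomposition in capacity time

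The second main result of [Z1], its Theorem 5.1, also follows from Proposition 4.

**Theorem 5.** *Let $\kappa>0$, $\rho=-8$ and $c=1$, so that $G(z)=\sin^{8/\kappa}(\arg z)$. Then (2) holds with $\nu(dt)=C_*\,dt$, where*
$$C_*=\int_{\mathbb H}G(z)\,\mathbb P_z(T_z\le1)\,dA(z)\in(0,2\pi].$$

*Proof.* Now $M_t=|g_t'|^2G(Z_t)$ on $H_t$. If $U\subset\{\operatorname{Im}z\le R\}$, the substitution $w=Z_t(z)$ gives
$$h_t(U)\le\int_{0<\operatorname{Im}w\le R}\frac{G(w)}{|w|}\,dA(w)=R\int_{\mathbb R}(1+x^2)^{-1/2-4/\kappa}dx<\infty .$$
So Proposition 4 gives (2), with $\nu(0,t]$ adapted. It remains to identify $\nu$.

By (11) and the same substitution, for $\Lambda\in\mathcal F_s$ and measurable $f\ge0$,
$$\int_{\mathbb H}G(z)\,\mathbb E_z\big[f(Z_s);\Lambda\cap\{T_z>s\}\big]\,dA(z)=\mathbb P(\Lambda)\int_{\mathbb H}Gf\,dA. \tag{12}$$
Take $f(w)=\mathbb P_w(T_w\le t)$. Brownian scaling gives $\int Gf\,dA=C_*t$. By the Markov property of $Z$ and (2), equation (12) becomes
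$$\mathbb E\big[\nu(s,s+t];\Lambda\big]=\mathbb P(\Lambda)\,C_*t. \tag{13}$$
By (2), $\nu$ is not almost surely zero, so $C_*>0$.

To bound $C_*$, let $\varphi(y)=\min(y/\delta,1)$ and set $Y_s=0$ for $s\ge T_z$. Then
$$\varphi(Y_0)-\varphi(Y_1)=\int_0^{1\wedge T_z}f_\delta(Z_s)\,ds,\qquad f_\delta(x+iy)=\frac{2y\,\mathbf 1_{y<\delta}}{\delta(x^2+y^2)} .$$
Since $G\le1$ and $\int_{\mathbb H}f_\delta\,dA=2\pi$, (12) gives
$$\int_{\mathbb H} G(z)\,\mathbb E_z\big[\varphi(Y_0)-\varphi(Y_1)\big]\,dA(z)\le2\pi .$$
As $\delta\downarrow0$, the nonnegative quantity $\varphi(Y_0)-\varphi(Y_1)$ tends to $\mathbf 1_{T_z\le1}$. Fatou's lemma gives $C_*\le2\pi$.

By (13), $\nu(0,t]-C_*t$ is a right-continuous martingale of finite variation. In the Brownian filtration such a martingale is continuous [RY, Chapter V], so it vanishes. ∎
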